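\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\bm{u}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vte}{\vt_\ep}
\newcommand{\vue}{\vu_\ep}
\newcommand{\vme}{\vm_\ep}
\newcommand{\vtB}{\vt_B}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rij}{\mathcal{R}_{ij}}
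\newcommand{\wto}{\rightharpoonup}
\newcommand{\sto}{\rightsquigarrow}

\title{A short proof of convergence of the penalization method\\ for the Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basari\'c, Feireisl, Luk\'a\v{c}ov\'a-Medvid'ov\'a, Mizerov\'a and Yuan showed that weak solutions of a penalized Navier--Stokes--Fourier system on a torus converge to a weak solution of the Dirichlet problem in a Lipschitz domain. We give a simpler proof, which includes the compactness of the density and the temperature instead of quoting it. A logarithmic cut-off yields the uniform bounds, one identity for truncated densities excludes both oscillations and concentrations, and one convexity inequality gives the limit in the ballistic energy. The boundary temperature need only be Lipschitz.
\end{abstract}

\tableofcontents

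\section{Introduction}\label{i}

A viscous, compressible and heat conducting fluid with density $\vr$, temperature $\vt$ and velocity $\vu$ obeys the \emph{Navier--Stokes--Fourier system}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p&=\Div\mathbb S,\label{i2}\\
\partial_t(\vr s)+\Div(\vr s\vu)+\Div\Big(\frac{\vq}{\vt}\Big)&=\sigma,\qquad
\sigma=\frac1\vt\Big(\mathbb S:\nabla\vu-\frac{\vq\cdot\nabla\vt}{\vt}\Big).\label{i3}
\end{align}
Here $p$ is the pressure, $s$ the entropy, $\mathbb S$ the viscous stress and $\vq$ the heat flux. The system is posed in a bounded domain $\Omega\subset\mathbb R^d$, $d=2,3$, with
\begin{equation}\label{i4}
\vu|_{\partial\Omega}=0,\qquad \vt|_{\partial\Omega}=\vtB.
\end{equation}
To \emph{penalize} the problem, one places $\overline\Omega$ in a large flat torus $\Td$, sets $D=\Td\setminus\overline\Omega$, and solves the equations on $\Td$ after adding
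\begin{equation}\label{i5}
-\frac1\ep\one_D\,\vu\qquad\mbox{and}\qquad-\frac1{\ep\vt}\one_D\,|\vt-\vtB|^k(\vt-\vtB)
\end{equation}
to the right-hand sides of \eqref{i2} and \eqref{i3}, respectively.

Basari\'c et al.\ \cite[Theorem 2.3]{BFLMY} proved that, along a subsequence $\ep\to0$, weak solutions of the penalized problem tend to a weak solution of \eqref{i1}--\eqref{i4} of the type introduced by Chaudhuri and Feireisl \cite{CF}. We know of no other proof. The later work \cite{LSY} concerns numerical approximations and their measure-valued or strong limits.

The argument of \cite{BFLMY} has three parts. The uniform bounds use a harmonic extension of $\vtB$, Green's formula on both sides of $\partial\Omega$ and a trace inequality. Compactness inside $\Omega$ is quoted from Feireisl and Novotn\'y \cite[Chapter 3]{FN}, where it rests on pressure estimates by the Bogovskii operator, the Div--Curl lemma, Young measures, commutator estimates of Coifman--Meyer type and the oscillation defect measure. The limit in the ballistic energy is then taken separately for two classes of data. We simplify each part.

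\begin{itemize}
\item Hopf's cut-off replaces the harmonic extension. The heat flux is then absorbed by Young's and Hardy's inequalities, and no boundary integral appears.
\item Compactness is proved directly, without the five tools just listed. We compare a truncated density with its own weak limit, and the pressure absorbs the truncation error. Hence we need not show beforehand that the limit density is renormalized. The same effective flux identity, with a truncation level tending to infinity, replaces the pressure estimates.
\item The ballistic energy inequality passes to the limit on the whole torus at a fixed time, after which the contribution of $D$ is identically zero. This covers both classes of data at once.
\end{itemize}

Several ideas are borrowed. The ballistic energy inequality comes from \cite{CF}. Its penalized form and the use of convexity of the free energy in $D$ come from \cite{BFLMY}. The cut-off is the classical device for boundary velocities of incompressible flows, see Hopf \cite{Hopf} and Galdi \cite{Galdi}. The monotonicity argument for the temperature follows \cite{FN}. The effective viscous flux identity and the use of $\vr\log\vr$ are due to Lions \cite{Lions}, and their extensions to truncated densities and variable viscosity to Feireisl \cite{F01,F04}. For barotropic flows, Yu \cite{Yu} and Liu and Zhang \cite{LZ} have recently worked with truncations centred at their weak limits, and a bound for the truncation source close to the one in Step 3 of Section~\ref{density} appears in \cite{Yu}. Both papers renormalize the limit density before proving strong convergence, which is the step avoided here.

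Section~\ref{M} contains the hypotheses and the theorem. Section~\ref{U} gives the uniform bounds and Section~\ref{C} the limit passage; these two correspond to the proof written out in \cite{BFLMY}. Section~\ref{K} proves the compactness that \cite{BFLMY} takes from \cite{FN}.

\section{Constitutive equations, weak solutions, main result}\label{M}

We write $Q=(0,T)\times\Omega$, $H^1=W^{1,2}$ and $L^rX=L^r(0,T;X(\Td))$. The symbol $\iint$ without a domain is the integral over $(0,T)\times\Td$. Constants in $\lesssim$ do not depend on $\ep$, nor on the truncation level $N$ used later.

\subsection{Physical domain}

The domain $\Omega$ is bounded and Lipschitz, and
\begin{equation}\label{M1}
\vtB\in W^{1,\infty}((0,T)\times\Td),\qquad \underline\vt:=\inf\vtB>0.
\end{equation}

\subsection{Constitutive equations}

The equations of state are those of \cite{BFLMY}. With $Z=\vr/\vt^{3/2}$ and $a>0$,
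\begin{equation}\label{M2}
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad S:=\vr s=\vr\,\mathcal S(Z)+\frac{4a}3\vt^3,
\end{equation}
where $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{gather}
0<\frac{\frac53P(Z)-P'(Z)Z}{Z}\le c,\qquad \mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2},\label{M3}\\
\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=p_\infty>0,\qquad \lim_{Z\to\infty}\mathcal S(Z)=0.\label{M4}
\end{gather}

Since $P/Z^{5/3}$ decreases, $p_\infty Z^{5/3}\le P\lesssim Z+Z^{5/3}$. From $P'>0$ and $P'\ge\frac53p_\infty Z^{2/3}-c$ we get $P'\gtrsim Z^{2/3}$. From $0<-\mathcal S'\lesssim1/Z$ we get $0\le\mathcal S\lesssim1+Z^{-1/2}$. Thus $p$, $\vr e$ and $S$ extend continuously to $[0,\infty)^2$, and
\begin{equation}\label{M5}
\begin{gathered}
\vr^{5/3}+\vt^4\lesssim p\lesssim\vr e\lesssim1+\vr^{5/3}+\vt^4,\qquad 0\le S\lesssim1+\vr+\vt^3,\\
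\partial_\vr p\gtrsim\vr^{2/3},\qquad \partial_\vt S\ge4a\vt^2.
\end{gathered}
\end{equation}
Differentiating the free energy $F=\vr e-\vt S$ gives $\partial_\vt F=-S$ and $\partial^2_\vr F=\partial_\vr p/\vr$. So $F$ is convex in $\vr$ and concave in $\vt$. The concavity can be written as
\begin{equation}\label{M6}
\vr e(\vr,\vt)-\theta S(\vr,\vt)\ge F(\vr,\theta)\qquad\mbox{for all }\theta>0.
\end{equation}

\subsection{Transport terms}

The stress and the heat flux are
\[
\mathbb S=\mu(\vt)\Big(\nabla\vu+\nabla^t\vu-\frac2d\Div\vu\,\mathbb I\Big)+\eta(\vt)\Div\vu\,\mathbb I,\qquad \vq=-\kappa(\vt)\nabla\vt,
\]
with continuous coefficients such that
\begin{equation}\label{M7}
1+\vt\lesssim\mu\lesssim1+\vt,\qquad 0\le\eta\lesssim1+\vt,\qquad 1+\vt^\beta\lesssim\kappa\lesssim1+\vt^\beta,\qquad\beta>6.
\end{equation}
The entropy production is therefore a sum of squares:
\begin{equation}\label{M8}
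\sigma=\frac{\mu}{2\vt}\Big|\nabla\vu+\nabla^t\vu-\frac2d\Div\vu\,\mathbb I\Big|^2+\frac\eta\vt|\Div\vu|^2+\kappa|\nabla\log\vt|^2.
\end{equation}

\subsection{Weak solutions}

Let $K$ be $\Td$, $\Omega$ or $\overline\Omega$. We say that $\partial_tf+\Div\bm f=g$ \emph{holds on $K$ with datum $f_0$} if
\[
\int_0^T\!\!\int_K\big(f\partial_t\varphi+\bm f\cdot\nabla\varphi+g\varphi\big)\dx\dt+\int_Kf_0\,\varphi(0)\dx=0\qquad\mbox{for all }\varphi\in C^1_c([0,T)\times K).
\]
It holds \emph{with the sign $\ge$} if this expression is nonpositive for $\varphi\ge0$. The functions $f$, $\bm f$, $g$, $f_0$ are understood to be integrable. By approximation, $\varphi$ may then be Lipschitz, and need only vanish at $t=T$ rather than near it.

Put $E=\frac12\vr|\vu|^2+\vr e$. For initial data $(\vr_0,\vm_0,S_0)$ put $E_0=|\vm_0|^2/(2\vr_0)+\vr_0e$, where $\vr_0e$ is evaluated at the temperature for which $S=S_0$. As usual, $|\vm|^2/\vr$ is extended to $\vr=0$ as a convex lower semicontinuous function. Solutions are taken in the natural class, left implicit in \cite{BFLMY}: $\vr\ge0$ and $\vt>0$ a.e., $E\in L^\infty(0,T;L^1)$, and $\vu,\log\vt,\vt^{\beta/2}\in L^2(0,T;H^1)$.

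\begin{Definition}[\bf Penalized problem]\label{D1}
A triple $(\vr,\vt,\vu)$ on $(0,T)\times\Td$ is a \emph{weak solution of the penalized problem} if:
\begin{itemize}
\item[(i)] Equation \eqref{i1} holds on $\Td$ with datum $\vr_0$. For $b\in C^1[0,\infty)$ with $b'\in C_c[0,\infty)$,
\begin{equation}\label{M9}
\partial_tb(\vr)+\Div(b(\vr)\vu)=\big(b(\vr)-\vr b'(\vr)\big)\Div\vu
\end{equation}
holds on $\Td$ with datum $b(\vr_0)$.
\item[(ii)] With the terms \eqref{i5} added, \eqref{i2} holds on $\Td$ with datum $\vm_0$, and \eqref{i3} holds on $\Td$ with the sign $\ge$ and datum $S_0$.
\item[(iii)] For a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{M10}
\int_{\Td}E(\tau)\dx+\frac1\ep\int_0^\tau\!\!\int_D\Big(|\vu|^2+|\vt-\vtB|^k(\vt-\vtB)\Big)\dx\dt\le\int_{\Td}E_0\dx.
\end{equation}
\end{itemize}
\end{Definition}

For a set $K$ and a Lipschitz function $\Theta$, the balance of the \emph{ballistic energy} $E-\Theta S$ is
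\begin{equation}\label{M11}
\begin{aligned}
\mathcal B_K(\tau)={}&\int_K(E-\Theta S)(\tau)\dx-\int_K\big(E_0-\Theta(0)S_0\big)\dx\\
&+\int_0^\tau\!\!\int_K\Big[\Theta\sigma+\frac{\vq}{\vt}\cdot\nabla\Theta+S\big(\partial_t\Theta+\vu\cdot\nabla\Theta\big)\Big]\dx\dt.
\end{aligned}
\end{equation}

\begin{Definition}[\bf Dirichlet problem]\label{D2}
A triple $(\vr,\vt,\vu)$ on $Q$ is a \emph{weak solution of} \eqref{i1}--\eqref{i4} if $\vu$ and $\vt-\vtB$ belong to $L^2(0,T;H^1_0(\Omega))$ and:
\begin{itemize}
\item[(i)] Equations \eqref{i1} and \eqref{M9} hold on $\overline\Omega$ with data $\vr_0$ and $b(\vr_0)$.
\item[(ii)] Equation \eqref{i2} holds on $\Omega$ with datum $\vm_0$, and \eqref{i3} holds on $\Omega$ with the sign $\ge$ and datum $S_0$.
\item[(iii)] For each Lipschitz $\Theta>0$ on $[0,T]\times\overline\Omega$ with $\Theta|_{\partial\Omega}=\vtB$, we have $\mathcal B_\Omega(\tau)\le0$ for a.a.\ $\tau\in(0,T)$.
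\end{itemize}
\end{Definition}

\subsection{Main result}

\begin{Theorem}[\bf Convergence of the penalization method]\label{T}
Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz domain. Assume \eqref{M1}--\eqref{M4}, \eqref{M7} and $k>\beta-1$. Let $(\vre,\vte,\vue)$ be weak solutions of the penalized problem with data $\vr_{0,\ep}>0$, $\vm_{0,\ep}$, $S_{0,\ep}$ such that, for some $r>1$,
\begin{equation}\label{M12}
\begin{gathered}
\vr_{0,\ep}\to\vr_0\ \mbox{ in }L^1(\Td),\qquad(\vm_{0,\ep},S_{0,\ep})\wto(\vm_0,S_0)\ \mbox{ in }L^r(\Td),\\
\int_{\Td}E_{0,\ep}\dx\to\int_{\Td}E_0\dx<\infty
\end{gathered}
\end{equation}
as $\ep\to0$. Suppose that
\begin{equation}\label{M13}
\vm_0=0,\quad S_0=S(\vr_0,\vtB(0))\ \mbox{ in }D,\qquad\vr_0\,\partial_t\vtB=0\ \mbox{ a.e. in }(0,T)\times D.
\end{equation}
Then, along a subsequence,
\begin{align*}
\vre&\to\vr&&\mbox{in }C_{\rm weak}([0,T];L^{5/3}(\Omega))\mbox{ and strongly in }L^1(Q),\\
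\vue&\to\vu&&\mbox{weakly in }L^2(0,T;H^1(\Omega;\mathbb R^d)),\\
\vte&\to\vt&&\mbox{weakly in }L^2(0,T;H^1(\Omega))\mbox{ and strongly in }L^2(Q),
\end{align*}
and $(\vr,\vt,\vu)$ is a weak solution of \eqref{i1}--\eqref{i4} with data $(\vr_0,\vm_0,S_0)$.
\end{Theorem}

\begin{Remark}
Theorem~\ref{T} contains \cite[Theorem 2.3]{BFLMY}. The two cases treated there, $\partial_t\vtB=0$ and $\vr_0|_D=0$, both satisfy \eqref{M13}. That theorem also assumes that $\vtB$ is harmonic in $\Omega$ and of class $W^{2,\infty}$ on each side of $\partial\Omega$, that the transport coefficients are $C^1$ with $\mu'$ bounded, and that \eqref{M10} holds with time weights. None of this is needed here. Note that every positive Lipschitz function on $[0,T]\times\partial\Omega$ has an extension satisfying \eqref{M1}.
\end{Remark}

\begin{Remark}
Besides basic measure theory and functional analysis, including the Sobolev, Rellich, Poincar\'e and Helly theorems, the proof uses three classical facts. Let $\ell(x)={\rm dist}(x,D)$.
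\begin{itemize}
\item[(A)] \emph{Lipschitz domains} \cite{Necas}, \cite[Chapter VI]{Stein}. A function $v\in H^1(\Td)$ vanishing in $D$ belongs to $H^1_0(\Omega)$ and satisfies Hardy's inequality $\|v/\ell\|_{L^2(\Omega)}\lesssim\|\nabla v\|_{L^2(\Omega)}$. There is a linear extension operator from $D$ to $\Td$ that is bounded both in $L^2$ and in $H^1$.
\item[(B)] \emph{Calder\'on--Zygmund estimate} \cite[Chapters II, III]{Stein}. Let $\langle h\rangle$ be the mean of $h$ over $\Td$, and let $\Delta^{-1}h$ be the solution of $\Delta v=h-\langle h\rangle$ with zero mean. Then $\Delta^{-1}:L^r\to W^{2,r}$ is bounded for $1<r<\infty$.
\item[(C)] \emph{Chain rule for bounded solutions} \cite[Section II.1]{DL}. Let $z\in L^\infty L^\infty$, $\vu\in L^2H^1$, $g\in L^1L^1$, and let $\partial_tz+\Div(z\vu)=g$ hold on $\Td$ with datum $z_0$. If $\Phi$ is $C^1$ on a compact interval containing the values of $z$ and $z_0$, then
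\[
\partial_t\Phi(z)+\Div(\Phi(z)\vu)=\Phi'(z)g+\big(\Phi(z)-z\Phi'(z)\big)\Div\vu
\]
holds on $\Td$ with datum $\Phi(z_0)$. (To include the datum, set $z=z_0$, $\vu=0$, $g=0$ for $t<0$.)
\end{itemize}
\end{Remark}

From now on $\ep\le1$ runs through a sequence, and subsequences are not relabelled. We write $\vme=\vre\vue$, $p_\ep=p(\vre,\vte)$, $S_\ep=S(\vre,\vte)$, and so on.

\section{Uniform bounds}\label{U}

\subsection{Ballistic energy inequality}

Call $\Theta$ \emph{admissible} if it is positive and Lipschitz on $[0,T]\times\Td$ and equals $\vtB$ in $D$. Test the penalized entropy inequality with $\psi(t)\Theta$, let $\psi$ tend to $\one_{[0,\tau]}$, and subtract the result from \eqref{M10}. The two thermal penalties combine with the factor $1-\vtB/\vte$. For a.a.\ $\tau$ we obtain
\begin{equation}\label{U1}
\mathcal B^\ep_{\Td}(\tau)+\frac1\ep\int_0^\tau\Pi_\ep\dt\le0,\qquad
\Pi_\ep=\int_D\Big(|\vue|^2+\frac{|\vte-\vtB|^{k+2}}{\vte}\Big)\dx,
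\end{equation}
where $\mathcal B^\ep$ is \eqref{M11} for the penalized solution and its data.

\subsection{Choice of the test temperature}

\begin{Lemma}\label{LU}
For each $\delta\in(0,1)$ there is an admissible $\Theta\ge\underline\vt$ such that
\[
\|w\nabla\Theta(t)\|_{L^2(\Td)}\le C\delta\|w\|_{H^1(\Td)}+C(\delta)\|w\|_{L^2(D)}
\]
for all $w\in H^1(\Td)$ and all $t$, with $C$ independent of $\delta$.
\end{Lemma}

\begin{proof}
Set
\[
\chi=\min\{1,\delta\log^+(\delta/\ell)\},\qquad\Theta=\underline\vt+\chi\,(\vtB-\underline\vt).
\]
The function $\chi$ is Lipschitz, equals $1$ near $\overline D$, and vanishes where $\ell\ge\delta$. In $\Omega$ both $\chi$ and $|\nabla\chi|$ are at most $\delta/\ell$, so $|\nabla\Theta|\le C\delta/\ell$. Let $\tilde w$ be the extension of $w|_D$ from (A). Since $w-\tilde w$ vanishes in $D$, Hardy's inequality gives $\|(w-\tilde w)\nabla\Theta\|_{L^2}\le C\delta\|w\|_{H^1}$. Since $\nabla\Theta$ is bounded, $\|\tilde w\nabla\Theta\|_{L^2}\le C(\delta)\|w\|_{L^2(D)}$.
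\end{proof}

\subsection{Energy estimates}

Let $w_\ep=\vte^{\beta/2}$ and $\Lambda_\ep=\int_{\Td}\sigma_\ep\dx+\Pi_\ep/\ep$. Integration by parts on the torus gives
\[
\int_{\Td}\Big|\nabla\vu+\nabla^t\vu-\frac2d\Div\vu\,\mathbb I\Big|^2\dx=\int_{\Td}\Big(2|\nabla\vu|^2+\Big(2-\frac4d\Big)|\Div\vu|^2\Big)\dx.
\]
By \eqref{M7} and \eqref{M8}, the integral of $\sigma_\ep$ thus controls the squared $L^2$ norms of the gradients of $\vue$, $w_\ep$ and $\log\vte$. As $k+1>\beta$, the quantity $1+\Pi_\ep$ controls the squared $L^2(D)$ norms of these functions. Poincar\'e's inequality yields
\begin{equation}\label{U2}
\|\vue\|_{H^1}^2+\|w_\ep\|_{H^1}^2+\|\log\vte\|_{H^1}^2\lesssim1+\Lambda_\ep.
\end{equation}

Use \eqref{U1} with $\Theta$ from Lemma~\ref{LU}. By Young's inequality,
\[
\Big|\frac{\vq_\ep}{\vte}\cdot\nabla\Theta\Big|\le\sqrt{\kappa(\vte)\sigma_\ep}\,|\nabla\Theta|\le\frac{\underline\vt}2\sigma_\ep+C(1+w_\ep^2)|\nabla\Theta|^2.
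\]
By the lemma and \eqref{U2}, the integral of the last term is at most $C\delta^2\Lambda_\ep+C(\delta)(1+\int_D\vte^\beta\dx)$. Fix $\delta$ so small that $C\delta^2\Lambda_\ep$ is absorbed. Since $\Theta S_\ep\le\frac12E_\ep+C$ by \eqref{M5}, we arrive at
\[
\int_{\Td}E_\ep(\tau)\dx+\int_0^\tau\Lambda_\ep\dt\lesssim1+\int_0^\tau\Big(\int_D\vte^\beta\dx+\int_{\Td}(1+\vre+\vte^3)(1+|\vue|)\dx\Big)\dt.
\]
For any $\lambda>0$, the conditions $k+1>\beta>6$ give
\[
\int_D\vte^\beta\dx\le\lambda\Pi_\ep+C(\lambda),\qquad(1+\vre+\vte^3)(1+|\vue|)\le\lambda(|\vue|^2+w_\ep^2)+C(\lambda)(1+E_\ep).
\]
For small $\lambda$, the terms multiplied by $\lambda$ are absorbed by \eqref{U2}. Gronwall's lemma then bounds $E_\ep$ in $L^\infty L^1$ and $\Lambda_\ep$ in $L^1(0,T)$. With \eqref{M5} and H\"older's inequality, the following sequences are bounded:
\begin{equation}\label{U3}
\begin{gathered}
E_\ep,\,p_\ep\ \mbox{in }L^\infty L^1,\quad\vre\ \mbox{in }L^\infty L^{5/3},\quad\vme\ \mbox{in }L^\infty L^{5/4},\quad S_\ep\ \mbox{in }L^\infty L^{4/3},\quad\vte\ \mbox{in }L^\infty L^4,\\
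\vue,\,\vte,\,w_\ep,\,\log\vte\ \mbox{in }L^2H^1,\quad\sigma_\ep,\,\vq_\ep/\vte\ \mbox{in }L^1L^1,\quad\vte\ \mbox{in }L^{\beta+8/3}((0,T)\times\Td).
\end{gathered}
\end{equation}
The last bound follows from $\int_{\Td}\vte^{\beta+8/3}\dx\le\|w_\ep\|_{L^6}^2\|\vte\|_{L^4}^{8/3}$.

By \eqref{U3}, \eqref{i1} and the Arzel\`a--Ascoli theorem, we may assume that
\begin{equation}\label{U4}
(\vue,\vte)\wto(\vu,\vt)\ \mbox{ in }L^2H^1,\qquad\vre\to\vr\ \mbox{ in }C_{\rm weak}([0,T];L^{5/3}(\Td)).
\end{equation}
Since $\int_0^T\Pi_\ep\dt\lesssim\ep$, also
\begin{equation}\label{U5}
(\vue,\vte)\to(0,\vtB)\ \mbox{ in }L^2((0,T)\times D).
\end{equation}
By (A), $\vu$ and $\vt-\vtB$ belong to $L^2(0,T;H_0^1(\Omega))$.

\section{Compactness}\label{K}

\subsection{Weak limits of products}

Write $f_\ep\sto f$ if, for some $r\in(\frac65,\infty)$, the sequence is bounded in $L^\infty L^r$ and $f_\ep(t)\wto f(t)$ in $L^r(\Td)$ for a.a.\ $t$. Parts (a) and (b) below are a variant of the Aubin--Lions lemma, cf.\ \cite[Lemma 5.1]{Lions}.

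\begin{Lemma}\label{L1}
{\rm(a)} If $f_\ep\sto f$ and $v_\ep\wto v$ in $L^2H^1$, then $f_\ep v_\ep\wto fv$ in $L^1L^1$.

{\rm(b)} Let $K=\Td$ or $K=\Omega$. Let $f_\ep$ be bounded in $L^\infty L^r$, $r>\frac65$, and let $\partial_tf_\ep+\Div\bm f_\ep\ge g_\ep$ in $\mathcal D'((0,T)\times K)$, with $\bm f_\ep$ and $g_\ep$ bounded in $L^1$. Then a subsequence of $\one_Kf_\ep$ converges in the sense $\sto$.

{\rm(c)} Let $f\in L^\infty(Q)$ and let $\vu$ be the limit in \eqref{U4}. If $\partial_tf+\Div(f\vu)=g$ holds on $\Omega$, then it holds on $\overline\Omega$ with the same datum.
\end{Lemma}

\begin{proof}
(a) The embedding $L^r\subset H^{-1}$ is compact. So for bounded measurable $\varphi$, dominated convergence in time gives $\varphi f_\ep\to\varphi f$ in $L^2H^{-1}$.

(b) For $0\le\phi\in C_c^\infty(K)$, the functions $t\mapsto\int f_\ep\phi\dx$ are uniformly bounded, and their derivatives are bounded from below by a bounded sequence in $L^1(0,T)$. They are therefore bounded in $BV(0,T)$. Apply Helly's theorem for countably many $\phi$ with dense span in the dual of $L^r(K)$.

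(c) Multiply the test function by $\min\{1,(n\ell-1)^+\}$. The additional term is at most a constant times $\int_{Q\cap\{\ell<2/n\}}|\vu|/\ell$, which tends to zero as $n\to\infty$ by Hardy's inequality.
\end{proof}

By (a) and \eqref{U4}, $\vme\wto\vr\vu$. Hence the limit satisfies \eqref{i1} on $\Td$ with datum $\vr_0$. As $\vu=0$ in $D$,
\begin{equation}\label{K1}
(\vr,\vt,\vu)=(\vr_0,\vtB,0)\quad\mbox{in }(0,T)\times D.
\end{equation}
Apply (b) to the momentum and entropy balances on $\Omega$, where the penalties vanish, and to \eqref{M9} on $\Td$. This gives
\begin{equation}\label{K2}
\one_\Omega\vme\sto\vr\vu,\qquad\one_\Omega S_\ep\sto\overline S,\qquad b(\vre)\sto\overline b\quad\mbox{for all }b\in C_c[0,\infty),
\end{equation}
for some limits $\overline S$, $\overline b$. The last statement is obtained first for a countable dense set of smooth $b$. It follows for all $b$, with the same exceptional set of times, by uniform approximation.

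\subsection{Temperature}

The sequence $S(\vre,\vt)$, with the temperature frozen at its limit, also converges in the sense $\sto$. Indeed, it is bounded in $L^\infty L^{4/3}$. Multiplying $S$ by a continuous compactly supported cut-off equal to $1$ on $[0,R]^2$ therefore changes it by $O(R^{-1/4})$ in $L^\infty L^1$, uniformly in $\ep$. The truncated function is a uniform limit of finite sums of products $b(\vr)c(\vt)$ with $b,c\in C_c[0,\infty)$, and \eqref{K2} applies to these.

Now \eqref{M5} and Lemma~\ref{L1}(a), with $v_\ep=\vte-\vt$, give
\[
\frac{4a}3\int_Q|\vte-\vt|^4\le\int_Q\big(S_\ep-S(\vre,\vt)\big)(\vte-\vt)\to0.
\]
Together with \eqref{U3} and \eqref{U5}, this shows that for a subsequence
\begin{equation}\label{K3}
\vte\to\vt\quad\mbox{a.e. and in }L^{\beta+2}((0,T)\times\Td).
\end{equation}
The bound on $\log\vte$ and Fatou's lemma give $\vt>0$ a.e. Since $\beta>6$, the function
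\[
\nu=\Big(2-\frac2d\Big)\mu(\vt)+\eta(\vt)
\]
belongs to $L^8L^8$. It is bounded from below by a positive constant.

\subsection{Effective viscous flux}

The next lemma needs only the energy bound on the pressure.

\begin{Lemma}\label{L2}
Let $z_\ep$ be uniformly bounded and satisfy $\partial_tz_\ep+\Div(z_\ep\vue)=g_\ep$ in $\mathcal D'((0,T)\times\Td)$. If $z_\ep\sto z$ and $g_\ep\wto g$ in $L^2L^2$, then
\[
(p_\ep-\nu\Div\vue)(z_\ep-z)\to0\quad\mbox{in }\mathcal D'(Q).
\]
\end{Lemma}

\begin{proof}
Put $h_\ep=z_\ep-z$, $v_\ep=\Delta^{-1}h_\ep$ and $\Rij=\partial_i\partial_j\Delta^{-1}$. The operators $\Rij$ are symmetric, and repeated indices are summed. By (B) and compact embedding,
\begin{equation}\label{K4}
\|v_\ep(t)\|_{C^1}+|\langle h_\ep(t)\rangle|\to0\quad\mbox{boundedly, for a.a. }t.
\end{equation}
For these $t$ and every $\psi\in L^6(\Td)$, the commutator $[\Rij,\psi]h_\ep=\Rij(\psi h_\ep)-\psi\Rij h_\ep$ satisfies
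\begin{equation}\label{K5}
\|[\Rij,\psi]h_\ep(t)\|_{L^5}\lesssim\|\psi\|_{L^6},\qquad\|[\Rij,\psi]h_\ep(t)\|_{L^5}\to0.
\end{equation}
The bound follows from (B). It reduces the convergence to the case of smooth $\psi$, which follows from \eqref{K4} and the Leibniz rule:
\[
[\Rij,\psi]h_\ep=\partial_i\psi\,\partial_jv_\ep+\partial_j\psi\,\partial_iv_\ep+v_\ep\partial_i\partial_j\psi+\Rij\big(\psi\langle h_\ep\rangle-2\nabla\psi\cdot\nabla v_\ep-v_\ep\Delta\psi\big).
\]

By Lemma~\ref{L1}(a), $\partial_tz+\Div(z\vu)=g$. Hence
\[
\partial_t\partial_iv_\ep=\partial_i\Delta^{-1}(g_\ep-g)-\Rij\big(h_\ep u_\ep^j+z(u_\ep^j-u^j)\big).
\]
Let $\phi\in C_c^\infty(Q)$ and test the momentum equation with $\bm\varphi=\phi\nabla v_\ep$. Mollification justifies this, because $\partial_t\bm\varphi\in L^2L^6$, $\nabla\bm\varphi\in L^2L^{30}$ and $\Div\bm\varphi$ is bounded, while $\vme\in L^2L^{6/5}$, both $\vme\otimes\vue$ and $\mathbb S_\ep$ lie in $L^2L^{30/29}$, and $p_\ep\in L^1L^1$. These four sequences are bounded in $L^2L^1$. So by \eqref{K4}, all terms containing $\langle h_\ep\rangle$ or a derivative of $\phi$ tend to zero. With $\bm M_\ep=\phi\vme$, what remains is
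\begin{equation}\label{K6}
\begin{aligned}
\iint\phi\big(\mathbb S_\ep^{ij}\Rij h_\ep-p_\ep h_\ep\big)={}&\iint\bm M_\ep\cdot\nabla\Delta^{-1}(g_\ep-g)-\iint(u^j_\ep-u^j)\,z\,\Rij M^i_\ep\\
&+\iint u_\ep^j\big(M_\ep^i\Rij h_\ep-h_\ep\Rij M_\ep^i\big)+o(1).
\end{aligned}
\end{equation}
Each integral on the right tends to zero by Lemma~\ref{L1}(a). In the first two, $\bm M_\ep$ and $z\Rij M_\ep^i$ converge in the sense $\sto$ by \eqref{K2}, and the other factors tend weakly to zero in $L^2H^1$. In the third, the bracket is bounded in $L^\infty L^r$ for every $r<\frac54$. Its spatial integral against a smooth $\psi$ equals $-\int M_\ep^i[\Rij,\psi]h_\ep\dx$, so it tends to zero in the sense $\sto$ by \eqref{K5}.

On the left of \eqref{K6}, we may replace $\mu(\vte)$, $\eta(\vte)$ by $\mu(\vt)$, $\eta(\vt)$, since they converge in $L^4L^4$ by \eqref{K3}. For $\psi=\phi\mu(\vt)\in L^2L^6$, \eqref{K5} and dominated convergence give $[\Rij,\psi]h_\ep\to0$ in $L^2L^5$. As $\Rij\partial_iu^j_\ep=\Div\vue$,
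\[
\iint\psi\,\partial_iu_\ep^j\,\Rij h_\ep=\iint\partial_iu_\ep^j\,\Rij(\psi h_\ep)+o(1)=\iint\psi h_\ep\Div\vue+o(1).
\]
Using also $\mathcal R_{ii}h_\ep=h_\ep-\langle h_\ep\rangle$, we find $\iint\phi\,\mathbb S^{ij}_\ep\Rij h_\ep=\iint\phi\,\nu h_\ep\Div\vue+o(1)$, which proves the lemma.
\end{proof}

\subsection{Density}\label{density}

Define $\zeta$ by $\zeta(0)=0$ and $\zeta'(y)=\min\{1,(2-y)^+\}$. Then $\zeta(y)=y$ on $[0,1]$, $\zeta=\frac32$ on $[2,\infty)$, and $0\le\zeta-y\zeta'\le\frac32$. For an integer $N\ge2$ let
\[
b_N(\vr)=\frac1N+N\zeta\Big(\frac\vr N\Big),\qquad z_\ep=b_N(\vre),\qquad g_\ep=\big(z_\ep-\vre b_N'(\vre)\big)\Div\vue.
\]
The function $b_N$ is nondecreasing and $1$-Lipschitz, and
\begin{equation}\label{K7}
\frac1N\le z_\ep\le2N,\qquad|g_\ep|\le\Big(\frac1N+2N\one_{\{\vre>N\}}\Big)|\Div\vue|.
\end{equation}
We choose one subsequence along which the following limits exist for all $N$. Let $z_\ep\sto z$ and $g_\ep\wto g$ in $L^2L^2$. Put $\Phi(z)=z\log z$ and $X_\ep=|z_\ep-z|\one_{\{\vre>N\}}$, and let, weakly in $L^2L^2$,
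\[
\Phi(z_\ep)-\Phi(z)\wto\Psi,\qquad(z_\ep-z)\Div\vue\wto W,\qquad g_\ep\log\frac{z_\ep}z\wto J,\qquad X_\ep^2\wto Y.
\]
Here $\Psi$ measures the oscillations, $W$ damps them, and $J$ is the truncation error.

\medskip\noindent\emph{Step 1: the equation for $\Psi$.}
Equation \eqref{M9} with $b=\Phi\circ b_N$ reads
\[
\partial_t\Phi(z_\ep)+\Div(\Phi(z_\ep)\vue)=(1+\log z_\ep)g_\ep-z_\ep\Div\vue.
\]
The limit of \eqref{M9} with $b=b_N$ is $\partial_tz+\Div(z\vu)=g$, with datum $b_N(\vr_0)$. By (C), the displayed equation therefore also holds for $(z,\vu,g)$. Subtract the two and let $\ep\to0$, using Lemma~\ref{L1}(a). We obtain $\partial_t\Psi+\Div(\Psi\vu)=J-W$, with datum $0$ because $\vr_{0,\ep}$ converges strongly. By Lemma~\ref{L1}(c) we may test on $\overline\Omega$ with $T-t$:
\begin{equation}\label{K8}
\int_Q\Psi=\int_Q(T-t)(J-W).
\end{equation}

\noindent\emph{Step 2: a lower bound for $W$.}
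Define $\tilde\vr(t,x)\in[0,2N]$ by $b_N(\tilde\vr)=z$. By \eqref{K3}, $p(\tilde\vr,\vte)$ converges strongly in $L^1$, so $p(\tilde\vr,\vte)(z_\ep-z)\to0$ in distributions. By Lemma~\ref{L2}, $\nu W$ is thus the limit in $\mathcal D'(Q)$ of the left-hand side of
\[
\big(p(\vre,\vte)-p(\tilde\vr,\vte)\big)\big(b_N(\vre)-b_N(\tilde\vr)\big)\gtrsim|\vre^{5/3}-\tilde\vr^{5/3}|\,|z_\ep-z|\ge\vre^{2/3}|z_\ep-z|^2\ge N^{2/3}X_\ep^2.
\]
Here we used \eqref{M5} and $|\vre-\tilde\vr|\ge|z_\ep-z|$. Hence, with $c_0>0$ independent of $N$,
\begin{equation}\label{K9}
W\ge c_0N^{2/3}\,Y/\nu\quad\mbox{a.e. in }Q.
\end{equation}

\noindent\emph{Step 3: $W$ absorbs $J$.}
By \eqref{K7}, $|\log(z_\ep/z)|\le3\log N$ everywhere. On $\{\vre>N\}$ we have $z_\ep\ge N$, and therefore
\[
N|\log(z_\ep/z)|\lesssim|z_\ep-z|\log N.
\]
Indeed, if $z\ge N/2$ this is the mean value theorem, and otherwise $|z_\ep-z|\ge N/2$. By \eqref{K7} and Young's inequality,
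\[
\Big|g_\ep\log\frac{z_\ep}z\Big|\le C\log N\Big(\frac1N+X_\ep\Big)|\Div\vue|\le c_0N^{1/3}X_\ep^2+C\,\frac{\log^2N}{N^{1/3}}\big(1+|\Div\vue|^2\big).
\]
Distinguishing $\nu\le N^{1/3}$ from $\nu>N^{1/3}$, and using $X_\ep\le2N$ in the second case, we get
\[
N^{1/3}X_\ep^2\le N^{2/3}X_\ep^2/\nu+4N^{-1/3}\nu^8.
\]
Integrate these estimates against $T-t$ and let $\ep\to0$. Since $\nu\in L^8(Q)$, \eqref{K8} and \eqref{K9} give
\begin{equation}\label{K10}
\int_Q\Psi\lesssim N^{-1/3}\log^2N.
\end{equation}

\noindent\emph{Step 4: strong convergence.}
The inequality $\log y\le y-1$, with $y=\sqrt{z/z_\ep}$, shows that
\[
(\sqrt{z_\ep}-\sqrt z)^2\le\Phi(z_\ep)-\Phi(z)-\Phi'(z)(z_\ep-z).
\]
Thus $\limsup_{\ep\to0}\int_Q(\sqrt{z_\ep}-\sqrt z)^2\le\int_Q\Psi$. Moreover,
\[
(\sqrt{z_\ep}-\sqrt{\vre})^2\le|z_\ep-\vre|\le N^{-1}+N^{-2/3}\vre^{5/3}.
\]
As $N$ is arbitrary, \eqref{K10} and \eqref{U3} show that $\sqrt{\vre}$ is a Cauchy sequence in $L^2(Q)$. So, for a subsequence,
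\begin{equation}\label{K11}
\vre\to\vr\quad\mbox{a.e. in $Q$ and in }L^1(Q).
\end{equation}

\subsection{Pressure}

For $0\le\phi\in C_c^\infty(Q)$ we claim that
\[
\lim_{N\to\infty}\limsup_{\ep\to0}\int_{\{\vre>N\}}\phi\,p_\ep=0.
\]
Otherwise these integrals stay away from zero along a subsequence, with levels $N_\ep\to\infty$. The functions $z_\ep=\zeta(\vre/N_\ep)$ are uniformly bounded and tend to zero in $L^\infty L^4$. Their sources in \eqref{M9} are at most $\frac32|\Div\vue|$ in modulus. Along a further subsequence, Lemma~\ref{L2} applies with $z=0$ and gives the contradiction
\[
\int_{\{\vre>N_\ep\}}\phi\,p_\ep\le\int_Q\phi\,p_\ep z_\ep=\int_Q\phi\,\nu z_\ep\Div\vue+o(1)\to0.
\]
For fixed $N$, the sequence $p_\ep\one_{\{\vre\le N\}}$ is bounded in $L^2(Q)$ by \eqref{M5} and \eqref{K3}. So $\phi p_\ep$ is equi-integrable, and it converges in $L^1(Q)$ by Vitali's theorem. The bound in $L^\infty L^1$ takes care of times near $0$ and $T$. Hence
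\begin{equation}\label{K12}
p_\ep\to p(\vr,\vt)\quad\mbox{in }L^1((0,T)\times K)\mbox{ for every compact }K\subset\Omega.
\end{equation}

\section{Convergence}\label{C}

The convergences claimed in Theorem~\ref{T} are \eqref{U4}, \eqref{K3} and \eqref{K11}. The limit satisfies the boundary conditions by \eqref{U5}, and it inherits the bounds \eqref{U3} by lower semicontinuity. It remains to check (i)--(iii) of Definition~\ref{D2}.

\subsection{Field equations}

The limit satisfies \eqref{i1} on $\Td$. Extend a test function from $\overline\Omega$ to a Lipschitz one on $\Td$. By \eqref{K1} the set $D$ contributes nothing, so \eqref{i1} holds on $\overline\Omega$. Equation \eqref{M9} passes to the limit on $\Omega$ by \eqref{K11}, and then holds on $\overline\Omega$ by Lemma~\ref{L1}(c).

In the momentum equation on $\Omega$, the convective term converges by \eqref{K2} and Lemma~\ref{L1}(a), the stress by \eqref{U4} and \eqref{K3}, and the pressure by \eqref{K12}.

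For the entropy, \eqref{U3}, \eqref{K3} and \eqref{K11} give $S_\ep\to S=S(\vr,\vt)$ in $L^1(Q)$. Thus $\overline S=\one_\Omega S$, and $S_\ep\vue\wto S\vu$ in $L^1(Q)$ by Lemma~\ref{L1}(a). By \eqref{M8}, $\sigma_\ep=|\bm V_\ep|^2$, where $\bm V_\ep$ is linear in $(\nabla\vue,\nabla\vte)$ with coefficients that are continuous in $\vte>0$. This sequence is bounded in $L^2L^2$. By \eqref{K3} and Egorov's theorem, its weak limit is the same expression in $(\vt,\vu)$. The flux $-\vq_\ep/\vte$ is the product of $\sqrt{\kappa(\vte)}$, which converges strongly in $L^2L^2$, and the component $\sqrt{\kappa(\vte)}\nabla\log\vte$ of $\bm V_\ep$. Consequently, on the whole torus,
\begin{equation}\label{C1}
\frac{\vq_\ep}{\vte}\wto\frac{\vq}{\vt}\ \mbox{ in }L^1L^1,\qquad\iint\varphi\,\sigma\le\liminf_{\ep\to0}\iint\varphi\,\sigma_\ep\quad\mbox{for bounded }\varphi\ge0.
\end{equation}
The entropy inequality on $\Omega$ follows. In each of these balances the data converge by \eqref{M12}.

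\subsection{Ballistic energy}

Take $\Theta$ as in Definition~\ref{D2}(iii) and extend it by $\vtB$ to an admissible function. We show that, for a.a.\ $\tau$,
\begin{equation}\label{C2}
\mathcal B_{\Td}(\tau)\le\liminf_{\ep\to0}\mathcal B_{\Td}^\ep(\tau)\qquad\mbox{and}\qquad\mathcal B_D(\tau)=0.
\end{equation}

For the first term in \eqref{M11}, inequality \eqref{M6} with $\theta=\vt$ gives
\[
E_\ep-\Theta S_\ep\ge\frac{|\one_\Omega\vme|^2}{2\vre}+F(\vre,\vt)+(\vt-\Theta)\one_\Omega S_\ep,
\]
because $\vt=\Theta$ in $D$. The right-hand side is convex in $(\vre,\one_\Omega\vme,\one_\Omega S_\ep)$. Its integral is weakly lower semicontinuous in these variables, since $\vt(\tau)\in L^4$ and $F(\cdot,\vt)\ge-C(1+\vt^4)$. By \eqref{U4} and \eqref{K2} they converge weakly at a.a.\ $\tau$, and at their limit the right-hand side equals $E-\Theta S$. So the first term of \eqref{M11} is lower semicontinuous.

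The initial term converges by \eqref{M12}, and \eqref{C1} covers the terms with $\sigma$ and $\vq$. The terms with $S$ converge in $Q$, as shown above. In $D$ we have $S_\ep\vue\to0$ in $L^1$, because $\vue\to0$ in $L^2(0,T;L^4(D))$ by \eqref{U5} and interpolation with the bound in $L^2L^6$. On the part of $(0,T)\times D$ where $\partial_t\Theta\ne0$, we have $\vr=0$ by \eqref{M13} and \eqref{K1}. There the nonnegative functions $\vre$ tend to zero weakly, hence strongly in $L^1$. So $S_\ep\partial_t\Theta\to S\partial_t\Theta$ in $L^1$. This proves the inequality in \eqref{C2}.

In $D$ the limit is $(\vr_0,\Theta,0)$. Thus $\Theta\sigma+\vq\cdot\nabla\Theta/\vt=0$ and $E-\Theta S=F(\vr_0,\Theta)$ there, while $E_0-\Theta(0)S_0=F(\vr_0,\Theta(0))$ by \eqref{M13}. Since $\partial_\vt F=-S$,
\[
\mathcal B_D(\tau)=\int_D\Big[F(\vr_0,\Theta(\tau))-F(\vr_0,\Theta(0))+\int_0^\tau S(\vr_0,\Theta)\,\partial_t\Theta\dt\Big]\dx=0.
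\]
By \eqref{C2} and \eqref{U1}, $\mathcal B_\Omega(\tau)=\mathcal B_{\Td}(\tau)\le0$ for a.a.\ $\tau$. This completes the proof of Theorem~\ref{T}.\qed

\section{Conclusion}

The convergence theorem of \cite{BFLMY} follows from Lemmas~\ref{LU}, \ref{L1} and \ref{L2} and the classical facts (A)--(C), with no appeal to the existence or stability theory of the Navier--Stokes--Fourier system. No higher integrability of the pressure is needed, and the renormalized equation for the limit is a consequence of strong convergence rather than a step towards it. Because no harmonic extension is used, the theorem holds for every positive Lipschitz boundary temperature on a Lipschitz domain.

\begin{thebibliography}{99}

\bibitem{BFLMY} D.~Basari\'c, E.~Feireisl, M.~Luk\'a\v{c}ov\'a-Medvid'ov\'a, H.~Mizerov\'a and Y.~Yuan. Penalization method for the Navier--Stokes--Fourier system. \emph{ESAIM Math. Model. Numer. Anal.} 56 (2022), 1911--1938. Numbering follows arXiv:2112.10549.

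\bibitem{CF} N.~Chaudhuri and E.~Feireisl. Navier--Stokes--Fourier system with Dirichlet boundary conditions. \emph{Appl. Anal.} 101 (2022), 4076--4094. arXiv:2106.05315.

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{F01} E.~Feireisl. On compactness of solutions to the compressible isentropic Navier--Stokes equations when the density is not square integrable. \emph{Comment. Math. Univ. Carolin.} 42 (2001), 83--98.

\bibitem{F04} E.~Feireisl. On the motion of a viscous, compressible, and heat conducting fluid. \emph{Indiana Univ. Math. J.} 53 (2004), 1705--1738.

\bibitem{FN} E.~Feireisl and A.~Novotn\'y. \emph{Singular Limits in Thermodynamics of Viscous Fluids}. Second edition, Birkh\"auser, 2017.

\bibitem{Galdi} G.~P.~Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}. Second edition, Springer, 2011.

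\bibitem{Hopf} E.~Hopf. Ein allgemeiner Endlichkeitssatz der Hydrodynamik. \emph{Math. Ann.} 117 (1941), 764--775.

\bibitem{Lions} P.-L.~Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}. Oxford University Press, 1998.

\bibitem{LZ} Y.~Liu and P.~Zhang. Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations. arXiv:2611.27830, 2026.

\bibitem{LSY} M.~Luk\'a\v{c}ov\'a-Medvid'ov\'a, B.~She and Y.~Yuan. Penalty method for the Navier--Stokes--Fourier system with Dirichlet boundary conditions: convergence and error estimates. arXiv:2308.03497, 2023.

\bibitem{Necas} J.~Ne\v{c}as. Sur une m\'ethode pour r\'esoudre les \'equations aux d\'eriv\'ees partielles du type elliptique, voisine de la variationnelle. \emph{Ann. Scuola Norm. Sup. Pisa} (3) 16 (1962), 305--326.

\bibitem{Stein} E.~M.~Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

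\bibitem{Yu} C.~Yu. Endpoint compactness and finite-energy weak solutions for the 2D isothermal compressible Navier--Stokes. arXiv:2610.12387, 2026.

\end{thebibliography}

\end{document}
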